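\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand*\dif{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sound resonances and exact scaling exponents of two-dimensional flocking matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We derive the scaling exponents of number-conserving polar flocks in two dimensions, keeping every relevant non-linearity of the Toner-Tu equations. The sound waves of the ordered phase interact resonantly only when they travel in the same direction. At large scales the flock therefore splits into narrow beams, each governed by a stochastic Zabolotskaya-Khokhlov equation whose non-linearity, diffraction and noise are not renormalized. We locate its attractive fixed point in a controlled expansion and obtain $z=7/5$, $\zeta=1$ and $\chi=-3/10$, together with the angular dependence of the structure factors. The previously proposed values $z=4/3$ and $\chi=-1/3$ result from neglecting the speed of sound inside loop integrals. We assume that the homogeneous phase is stable, and that the fixed point survives at the physical value of the expansion parameter. We verify the latter at self-consistent one-loop order.
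\end{abstract}

\maketitle

\section{Introduction}
\noindent Two waves can act on one another only for as long as they travel together. This rule organizes much of non-linear acoustics. We argue that it also decides the long-distance behaviour of flocks.

Self-propelled particles that align with their neighbours can move coherently even in two dimensions \cite{Vicsek}. Toner and Tu described this phase hydrodynamically \cite{TT95,TT98}, in terms of a dynamic exponent $z$, an anisotropy exponent $\zeta$ and a roughness exponent $\chi$. Their values for these exponents lost their justification when further non-linearities were found \cite{Toner12}, and were later contradicted by simulations \cite{Mahault}.

Amoretti, Brattan and Martinoia \cite{ABM} argued that thermodynamic consistency forbids the renormalization of the non-linear terms. Assuming in addition that the noise is not renormalized, they obtained in $d=2$
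\begin{equation}\label{eq:old}
z=4/3\ ,\qquad \zeta=1\ ,\qquad \chi=-1/3\ .
\end{equation}
The same values were proposed on symmetry grounds in \cite{CS24,Ikeda}, and nearby ones follow from a functional renormalization group study of a simplified model \cite{JL}. Chen \emph{et al.}\ \cite{Chen,ChenReply} objected that the velocity equation contains terms that are not total derivatives, and concluded that no exact scaling relation can be derived when particle number is conserved. This conclusion is disputed \cite{CSComment}. Recent progress \cite{JE,CS26} concerns constant-density flocks, which have no sound waves, and the number-conserving problem has remained open \cite{GP}.

We present two results. First, we determine which interactions matter. The quadratic terms that are not total derivatives can be removed by a local change of variables. The remaining ones are resonant only between waves with the same direction of travel. That the two sound \emph{branches} decouple was noted in \cite{CS24}, following \cite{TT98}. The new point is that different \emph{directions} on one branch decouple as well, so that a wave of wavenumber $k$ interacts with a fraction of the others that vanishes as $k\to0$. As a result \eqref{eq:old} is not self-consistent.

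Secondly, we analyse the theory that remains and find
\begin{equation}\label{eq:new}
z=7/5\ ,\qquad \zeta=1\ ,\qquad \chi=-3/10\ .
\end{equation}
We also obtain the leading structure factors as functions of direction, up to one universal constant.

Several of our tools come from other fields. Collinear resonances and their broadening are central to acoustic turbulence \cite{Newell,LLNZ,Griffin}, and the deterministic beam equation is classical \cite{ZK}. The decoupling of modes with different velocities underlies the fluctuating hydrodynamics of one-dimensional fluids \cite{Andreev,Spohn}. Expanding in the exponent of the noise spectrum follows \cite{FNS,Medina}.

Our derivation is a renormalization group calculation, not a mathematical construction of the stationary state. The algebraic identities and symmetries below are exact. The passage to \eqref{eq:new} uses diagrammatic power counting and two assumptions:
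\begin{enumerate}
\item[(A1)] The fixed point that we find for small values of a parameter $\delta$ persists up to the physical value $\delta=1/4$. Appendix \ref{app:C} confirms this at self-consistent one-loop order.
\item[(A2)] Along a few isolated directions the leading damping vanishes. The subleading term that takes over there has the stable sign.
\end{enumerate}
The second plays the role of the usual assumption that renormalized diffusivities are positive \cite{Chen}. As in the works above, we study the homogeneous phase and ignore the nucleation of defects.

\section{Polar active fluids in conservation form}
\noindent Let the flock move along $x$, with density $n_0+\delta n$ and transverse velocity $v$. Once the gapped longitudinal velocity is eliminated, the equations of motion are \cite{Toner12,ABM}
\begin{subequations}\label{eq:TT}
\begin{align}
&\partial_t\delta n+v_2\partial_x\delta n+n_0\partial_yv+w_1\partial_y(v\,\delta n)\nonumber\\
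&\qquad-w_2\partial_x(\delta n)^2-w_3\partial_xv^2=\dots\ ,\\
&\partial_tv+v_0\partial_xv+\kappa\partial_y\delta n+g_1\delta n\,\partial_xv+g_2v\,\partial_x\delta n\nonumber\\
&\qquad+g_3\partial_y(\delta n)^2+g_{45}\,v\,\partial_yv=f+\dots\ .
\end{align}
\end{subequations}
We use the notation of \cite{ABM}, with $g_{45}=g_4+g_5$, and $f$ is Gaussian white noise. The dots contain diffusion, cubic terms, and conserved or multiplicative noise. Rotational invariance of the full theory forbids deterministic terms without derivatives.

Equations \eqref{eq:TT} display every quadratic term with one derivative that is allowed by number conservation and by the reflection $(y,v)\to(-y,-v)$. In \cite{ABM} the coefficients are expressed through the pressure and an external potential. We leave them arbitrary, so that this case is included. We only require $\kappa n_0>0$ and $v_0\neq v_2$, meaning that sound propagates and that its two longitudinal speeds differ.

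The $g_1$ and $g_2$ terms form a total derivative only if $g_1=g_2$. This can always be arranged. The linear parts of \eqref{eq:TT} give
\begin{align}
\partial_t(v\,\delta n)=&-v_0\,\delta n\,\partial_xv-v_2\,v\,\partial_x\delta n\nonumber\\
&-\tfrac12\partial_y\left[n_0v^2+\kappa(\delta n)^2\right]+\dots\ .
\end{align}
Define
\begin{equation}\label{eq:redef}
\tilde v=(1+\beta\,\delta n)\,v\ ,\qquad \beta=\frac{g_2-g_1}{v_0-v_2}\ .
\end{equation}
By direct substitution, $(\delta n,\tilde v)$ obey \eqref{eq:TT} with
\begin{align}\label{eq:shift}
g_2&\to g_2-\beta(v_0-v_2)=g_1\ ,& g_3&\to g_3+\beta\kappa/2\ ,\nonumber\\
g_{45}&\to g_{45}+\beta n_0\ ,& w_1&\to w_1-\beta n_0\ .
\end{align}
All other changes are of the kind already hidden in the dots, and we show in Sec.~\ref{sec:stab} that these are irrelevant. Thus the terms pointed out in \cite{Chen} are present, but at quadratic order they are redundant. A conservation form was advocated in \cite{CS24,CSComment} as a general property of Goldstone modes. We do not need that principle.

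\section{The ordered phase}\label{sec:ordered}
\noindent Set $c=\sqrt{\kappa n_0}$ and $m=(v_0-v_2)/2$, and introduce
\begin{equation}
X=\frac cm\Big(x-\frac{v_0+v_2}{2}\,t\Big)\ ,\quad
\vec u=\Big(\tilde v,\ \sqrt{\frac{\kappa}{n_0}}\,\delta n\Big)\ .
\end{equation}
The equations become
\begin{equation}\label{eq:dirac}
\partial_t\vec u+c\begin{pmatrix}\partial_X&\partial_y\\ \partial_y&-\partial_X\end{pmatrix}\vec u
+\tfrac12\partial_j\vec J_j(\vec u,\vec u)=\begin{pmatrix}f\\0\end{pmatrix}+\dots\ ,
\end{equation}
with $\vec J_j$ symmetric and bilinear. We normalize $\langle ff\rangle=2\Delta\,\delta(X)\delta(y)\delta(t)$. A laboratory wave vector $(q_\parallel,q_\perp)$ corresponds to $\vec k=(mq_\parallel/c,\,q_\perp)$.

In these coordinates the sound cone is circular. We label a mode by its direction of travel $\hat e_\varphi=(\cos\varphi,\sin\varphi)$ and by a signed wavenumber $s$:
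\begin{equation}
\vec k=s\,\hat e_\varphi\ ,\quad \omega=cs\ ,\quad \vec r_\varphi=\big(\cos\tfrac\varphi2,\sin\tfrac\varphi2\big)\ ,
\end{equation}
where $\vec r_\varphi$ is the eigenvector. Each $\vec k$ occurs twice, as $(s,\varphi)$ and as $(-s,\varphi+\pi)$, with orthogonal eigenvectors. These are the two sound branches. The mode amplitude $\psi$ is driven by noise of strength $\Delta_\varphi=\Delta\cos^2(\varphi/2)$.

Two modes $\vec p=s_1\hat e_{\varphi_1}$ and $\vec q=s_2\hat e_{\varphi_2}$ drive $\vec k=\vec p+\vec q$ through the vertex
\begin{equation}\label{eq:vertex}
V_{k;pq}=k_j\,\vec r_\varphi\cdot\vec J_j(\vec r_{\varphi_1},\vec r_{\varphi_2})\ ,
\end{equation}
with a frequency mismatch $\Omega=c(s_1+s_2-s)$. Squaring $\vec k=\vec p+\vec q$ gives the identity
\begin{equation}\label{eq:res}
\Omega\,(s_1+s_2+s)=4c\,s_1s_2\sin^2\frac{\varphi_1-\varphi_2}{2}\ .
\end{equation}
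For non-zero wavenumbers, $\Omega=0$ therefore forces $\varphi_1=\varphi_2=\varphi$. On such a collinear triad $V=a(\varphi)s$, where
\begin{equation}\label{eq:a}
a(\varphi)=\sin\tfrac\varphi2\;Q(\cos\varphi)
\end{equation}
and $Q$ is a quadratic polynomial given in Appendix \ref{app:A}. The number $a$ is the change of the wave speed per unit amplitude. We take generic parameters, for which $Q$ has only simple zeros and $Q(\pm1)\ne0$. The combination that will control the damping is
\begin{equation}\label{eq:G}
G(\varphi)=a^2\Delta_\varphi=\tfrac14\Delta\sin^2\!\varphi\;Q(\cos\varphi)^2\ .
\end{equation}
We call a direction \emph{regular} if $G\neq0$. All but at most six directions are regular. The others are treated in Sec.~\ref{sec:stab}.

We can now test a proposed value of $z$. Let $\Lambda_k$ be the complex damping rate of a mode and $C_k$ its equal-time spectrum. Suppose that $\gamma_k=\mathrm{Re}\,\Lambda_k\sim k^z$ with $1<z<2$, and that $C_k\sim\Delta/\gamma_k$, as is the case for \eqref{eq:old}. The one-loop self-energy with dressed lines is
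\begin{equation}\label{eq:sigma}
\Sigma_k=\sum_{\rm branches}\int\frac{\dif^2p}{(2\pi)^2}\,
\frac{V_{k;pq}\,V_{q;k,-p}\;C_p}{\Lambda_p+\Lambda_q+i\Omega}\ .
\end{equation}

Triads whose two shortest waves counter-propagate have $|\Omega|\gtrsim c\max(k,p)$. They shift the sound speed by a finite amount and leave a remainder $\mathcal O(k^{3-z})$, which will be negligible.

For the other triads the numerator is $\mathcal O(k^2C_p)$. When $p\gg k$ this follows by symmetrizing in $\vec p\leftrightarrow\vec q$, since $s_1+s_2=\mathcal O(k)$. Let $\vartheta$ be the angle between the directions of travel of $\vec p$ and $\vec k$. For both $p\ll k$ and $p\gg k$ we have
\begin{equation}
|\Omega|\simeq w\,(1-\cos\vartheta)\ ,\qquad w=c\min(k,p)\ .
\end{equation}
For $p\sim k$, Eq.~\eqref{eq:res} gives the same order of magnitude. The total width is $\Gamma\sim\max(k,p)^z$, and the angular integral is
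\begin{equation}\label{eq:angle}
\int_0^{2\pi}\frac{\dif\vartheta}{2\pi}\,\frac1{\Gamma\pm iw(1-\cos\vartheta)}=\frac1{\sqrt{\Gamma(\Gamma\pm2iw)}}\ .
\end{equation}

If $c$ is neglected in the loop, \eqref{eq:angle} equals $1/\Gamma$. Then $\Sigma_k\sim k^{4-2z}$, and $\Sigma_k\sim\gamma_k$ gives $z=4/3$. This is the counting behind \eqref{eq:old}. For $z>1$, however, $w\gg\Gamma$ throughout the range $k^z\ll p\ll k^{1/z}$, and there only angles $\vartheta\lesssim(\Gamma/w)^{1/2}$ are resonant. Splitting the radial integral at $p=k^z$, $k$ and $k^{1/z}$, we find instead
\begin{align}\label{eq:regions}
\Sigma_k\sim{}&k^{2+z-z^2}+k^{2-z/2}\int_{k^z}^{k}\dif p\;p^{1/2-z}\nonumber\\
&+k^{3/2}\int_k^{k^{1/z}}\dif p\;p^{1-3z/2}+k^{2/z}\ .
\end{align}
The angular dependence of the vertices adds $\mathcal O(1/w)$ to \eqref{eq:angle}, which only changes the coefficients of the first and last terms. Up to logarithms, $\Sigma_k\sim k^{\mathcal F(z)}$ with
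\begin{equation}\label{eq:F}
\mathcal F(z)=\min\Big\{\frac{7-3z}2\ ,\ \frac2z\ ,\ 2+z-z^2\Big\}\ .
\end{equation}

Since $\mathcal F(4/3)=3/2$, fluctuations with the spectrum implied by \eqref{eq:old} generate a damping much smaller than the assumed $k^{4/3}$. Higher loops do not help. We will see that each further resonant loop costs a factor $Gk^{7/2}/(c^{1/2}\gamma_k^{5/2})$, which vanishes as $k^{1/6}$ for $z=4/3$.

The function $\mathcal F$ is strictly decreasing, and the unique solution of $\mathcal F(z)=z$ is $z=7/5$. At this value the three entries of \eqref{eq:F} are $7/5$, $10/7$ and $36/25$. The damping of a wave then comes from waves of comparable wavelength that travel in almost the same direction.

We can therefore restrict \eqref{eq:dirac} to a narrow beam about a regular direction. Let $\xi$ be the coordinate along $\hat e_\varphi$ in the frame moving at speed $c$, and $\eta$ the coordinate across it. To leading order in the opening angle, the frequency in this frame is $ck_\eta^2/2k_\xi$, the vertex is $ak_\xi$, and the noise strength is $\Delta_\varphi$. Hence
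\begin{equation}\label{eq:ZK}
\partial_t\psi+\frac a2\,\partial_\xi\psi^2+\frac c2\,\partial_\xi^{-1}\partial_\eta^2\psi=D\,\partial_\xi^2\psi+f_\varphi\ ,
\end{equation}
where $D>0$ is the bare sound diffusivity in that direction. This is the Zabolotskaya-Khokhlov-Kuznetsov equation \cite{ZK} with white noise.

The beams are already narrow at the onset of non-linear behaviour if the noise is weak, $\varepsilon=G/(c^2D)\ll1$. Indeed, measure $\xi$, $\eta$, $t$ and $\psi$ in units of $\ell_*=(D/c)\varepsilon^{-2/3}$, $\ell_*\varepsilon^{-1/3}$, $\ell_*^2/D$ and $D/(a\ell_*)$. All parameters then disappear from \eqref{eq:ZK}, and the opening angle at the crossover length $\ell_*$ is $\varepsilon^{1/3}$.

\section{Dynamical Renormalization Group}
\noindent We now go beyond one loop. In the next two subsections $k$, $p$ and $q$ denote signed $\xi$ components. We rescale
\begin{equation}
(\xi,\eta,t,\psi)=(b\,\xi',\,b^{\zeta_b}\eta',\,b^zt',\,b^{\chi_b}\psi')\ .
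\end{equation}
The exponents $\zeta_b$ and $\chi_b$ refer to a single beam. They differ from those of the flock.

\subsection{Symmetries and non-linear terms}
\noindent Three exact properties of \eqref{eq:ZK} constrain its renormalization.

(i) The vertex is proportional to the wavenumber of its outgoing (response) leg. Every one-particle irreducible loop graph thus has a factor $k$ for each external response leg. Eliminating short waves corrects neither the noise strength nor the coefficient of $\partial_t\psi$.

(ii) For any function $Y(t)$, the Galilean transformation
\begin{equation}\label{eq:gal}
\psi\to\psi(\xi-Y(t),\eta,t)+\dot Y/a
\end{equation}
changes \eqref{eq:ZK} only by a uniform force $\ddot Y/a$. The noise statistics are unchanged. As in \cite{FNS,Canet}, this ties the non-linear term to $\partial_t\psi$. It also implies that a long wave acts on the statistics of short waves only through its gradients.

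(iii) For any constant $\tau$, the equation is invariant under the tilt
\begin{equation}\label{eq:tilt}
\psi\to\psi\big(\xi+\tau\eta-\tfrac12c\tau^2t,\ \eta-c\tau t,\ t\big)\ .
\end{equation}
This maps $k_\eta\to k_\eta+\tau k$ and $\omega\to\omega+c\tau k_\eta+c\tau^2k/2$, and so preserves $\omega-ck_\eta^2/2k$. The self-energy can depend on $\omega$ and $k_\eta$ only through this combination, which ties the diffraction term to $\partial_t\psi$. It also follows that $C_k$ and $\Lambda_k$ are independent of $k_\eta$.

The recursion relations for the three parameters therefore contain no graphs:
\begin{subequations}\label{eq:rec}
\begin{align}
a'&=b^{z-1+\chi_b}\,a\ ,\\
c'&=b^{z+1-2\zeta_b}\,c\ ,\\
\Delta_\varphi'&=b^{z-1-\zeta_b-2\chi_b}\,\Delta_\varphi\ .
\end{align}
\end{subequations}
One combination is independent of how we rescale $\eta$ and $\psi$:
\begin{equation}\label{eq:inv}
\big(G/\sqrt c\,\big)'=b^{(5z-7)/2}\;G/\sqrt c\ .
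\end{equation}
Any interacting fixed point of \eqref{eq:ZK} thus has $z=7/5$. It remains to exhibit one.

\subsection{The fixed point}
\noindent Take $k>0$, $k_\eta=0$ and $q=k-p$. In the beam theory the mismatch is $\Omega=ckp_\eta^2/2pq$. We symmetrize \eqref{eq:sigma} and use $\int\dif x/(\Gamma+iBx^2)=\pi/(\sqrt{\Gamma}\sqrt{iB})$ to integrate over $p_\eta$:
\begin{equation}\label{eq:beamloop}
\Sigma_k=\frac{a^2\sqrt k}{4\pi\sqrt{2c}}\int\dif p\,
\frac{(qC_p+pC_q)\sqrt{|pq|}}{\sqrt{\Lambda_p+\Lambda_q}}\,e^{-\frac{i\pi}4\sgn(pq)}\ .
\end{equation}
For $|p|\gg k$ and $C_p\propto|p|^{-\sigma}$ we have $qC_p+pC_q\simeq(1+\sigma)kC_p$ and $\Lambda_p+\Lambda_q\simeq2\gamma_p$. Adding both signs of $p$, short waves contribute
\begin{equation}\label{eq:uv}
\Sigma_k\simeq(1+i)\,k^{3/2}\,\frac{(1+\sigma)a^2}{4\pi\sqrt{2c}}\int_{p\gg k}\dif p\,\frac{p\,C_p}{\sqrt{\gamma_p}}\ .
\end{equation}

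Fluctuations thus generate a positive damping of order $|k|^{3/2}$, which dominates $Dk^2$. The theory should be expanded about this damping. We consider the family with
\begin{equation}\label{eq:family}
\Lambda_k=A\,(1+i\sgn k)|k|^{3/2}\ ,\qquad \Delta_\varphi\to\Delta_\varphi|k|^{1/4-\delta}\ .
\end{equation}
The flock corresponds to $\delta=1/4$, and properties (i)--(iii) hold for every $\delta$.

At $\delta=0$ the non-linearity is marginal, $\sigma=5/4$, and \eqref{eq:uv} diverges logarithmically. The power counting of Appendix \ref{app:B} shows that at any loop order the only primitive divergence is proportional to $\Lambda_k$. Only $A$ runs. At wavenumber $\mu$ there is a single dimensionless coupling,
\begin{equation}
\lambda=\frac{9\,G\,\mu^{-\delta}}{16\pi\sqrt{2c}\;A^{5/2}}\ ,
\end{equation}
which at $\delta=1/4$ is the loop factor quoted in Sec.~\ref{sec:ordered}. From \eqref{eq:uv},
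\begin{subequations}\label{eq:flow}
\begin{align}
-\mu\,\partial_\mu\ln A&=h(\lambda)=\lambda+\mathcal O(\lambda^2)\ ,\\
-\mu\,\partial_\mu\lambda&=\lambda\big[\delta-\tfrac52h(\lambda)\big]\ .
\end{align}
\end{subequations}
For small $\delta>0$ there is an infrared-attractive fixed point at $\lambda_*=2\delta/5+\mathcal O(\delta^2)$. There $h(\lambda_*)=2\delta/5$ to all orders, so that
\begin{equation}
z=\frac32-\frac{2\delta}5\ .
\end{equation}

At the fixed point $\sigma=5/4+3\delta/5$. The soft end of \eqref{eq:beamloop} behaves as $\int\dif p\,p^{1/2-\sigma}$, which converges for $\delta<5/12$. The physical value lies inside this window, and its anomalous dimension $h=1/10$ is small. In Appendix \ref{app:C} we also solve $\Lambda_k=\Sigma_k$ directly at $\delta=1/4$. Under (A1), Eqs.~\eqref{eq:rec} give
\begin{equation}\label{eq:beamexp}
z=7/5\ ,\qquad\zeta_b=6/5\ ,\qquad\chi_b=-2/5\ .
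\end{equation}
The opening angle of a beam shrinks as $k^{\zeta_b-1}=k^{1/5}$, so the narrow-beam approximation improves along the flow.

\subsection{Stability of the beam theory}\label{sec:stab}
\noindent We must check that the terms omitted from \eqref{eq:ZK} stay small. At the fixed point $C_p\sim p^{-7/5}$. The modes of all directions at scale $p$ contribute $p^{2\chi}=p^{3/5}$ to $\langle\vec u^{\,2}\rangle$.

\emph{The dots in \eqref{eq:TT}.} We count these without any phase-space suppression, which overestimates them. Cubic terms with one derivative have dimension $z-1+2\chi=-1/5$. This includes the terms that are not total derivatives, whose contribution to the noise from scale $p$ is $p^2p^{6\chi}p^{-2-z}=p^{2/5}$. Multiplicative noise has dimension $\chi=-3/10$, diffusion has $z-2=-3/5$, and conserved noise has $-1$. All are irrelevant. They change $\Delta$ and the coefficients in \eqref{eq:TT} by finite amounts, and from now on we use the corrected values.

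\emph{Non-collinear waves of comparable length.} By \eqref{eq:res} these are not resonant. They shift the frequency by $\mathcal O(k^{3-z})$, a relative correction $k^{1/5}$. Eliminating them generates cubic vertices with one derivative, which we have just counted.

\emph{Longer waves in other directions.} These give the first term of \eqref{eq:regions}, a relative correction $k^{1/25}$.

\emph{Shorter waves in other directions.} Off resonance, a long wave changes the intensity of a short one by a relative amount $\mathcal O(\psi)$ at most. This includes the dependence of the short wave's noise and damping on the local background. The change feeds back through the flux, with a factor $k$. Waves with $\gamma_p\gg ck$ follow adiabatically and only shift the sound speed, up to a lag of relative size $ck/\gamma_p$. The remaining contribution obeys
\begin{equation}\label{eq:W}
|\delta\Sigma_k|\lesssim k\int\dif^2p\;C_p\min\Big(1,\frac{ck}{\gamma_p}\Big)\sim k\,W(ck)\ ,
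\end{equation}
where $W(\omega)$ is the variance carried by modes with $\gamma_p<\omega$. Regular directions give $W\sim\omega^{3/7}$ and hence $\delta\Sigma_k\sim k^{10/7}$, the last term of \eqref{eq:regions}.

\emph{The zeros of $G$.} Near a zero $\varphi_0$, the beam damping is proportional to $G^{2/5}p^{7/5}\propto|\varphi-\varphi_0|^{4/5}p^{7/5}$. In a thin wedge it is overtaken by \eqref{eq:W}, whose coefficient is not universal. We have not determined the sign of this coefficient. A negative sign would make long waves in the wedge unstable. Assumption (A2) is that it is positive, so that
\begin{equation}
\gamma_p\gtrsim\max\big(|\varphi-\varphi_0|^{4/5}p^{7/5},\ p^{10/7}\big)\ ,\quad C_p\lesssim\Delta/\gamma_p\ .
\end{equation}
Integrating over $p$ at fixed angle then gives
\begin{equation}
W(\omega)\lesssim\int\dif\varphi\,\min\big(|\varphi-\varphi_0|^{-8/7}\omega^{3/7},\ \omega^{2/5}\big)\sim\omega^{17/40}\ ,
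\end{equation}
where the two entries cross at $|\varphi-\varphi_0|\sim\omega^{1/40}$. In a regular direction this yields $|\delta\Sigma_k|\lesssim k^{57/40}$, a relative correction $k^{1/40}$.

Every correction therefore vanishes as $k\to0$, although some do so slowly.

\subsection{Exact scaling exponents}
\noindent Define the damping rate of a beam by $\gamma=\Delta_\varphi/C$. At the fixed point it depends only on the wavenumber and on the combination \eqref{eq:inv}, so dimensional analysis fixes it up to a universal number $K$. For a wave vector $\vec k$ of polar angle $\varphi$, the two branches have
\begin{equation}\label{eq:gamma}
\gamma_\pm=K\,c^{-1/5}\Big[\tfrac14\Delta\sin^2\!\varphi\;Q(\pm\cos\varphi)^2\Big]^{2/5}k^{7/5}\ .
\end{equation}
The widths of the sound peaks are universal multiples of $\gamma_\pm$. The leading-order value of $\lambda_*$ gives the estimate $K\approx(45/8\sqrt2\pi)^{2/5}\approx1.1$. Projecting on the eigenvectors, the structure factors are
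\begin{subequations}\label{eq:S}
\begin{align}
S_v&=\Delta\Big[\frac{\cos^4(\varphi/2)}{\gamma_+}+\frac{\sin^4(\varphi/2)}{\gamma_-}\Big]\ ,\\
S_n&=\frac{n_0\Delta}{4\kappa}\,\sin^2\!\varphi\,\Big[\frac1{\gamma_+}+\frac1{\gamma_-}\Big]\ .
\end{align}
\end{subequations}
These expressions hold as $k\to0$ at fixed regular direction. The difference between $v$ and $\tilde v$ is subleading.

Both structure factors scale as $k^{-7/5}$ in every regular direction, so $\zeta=1$. Their angular singularities $|\varphi-\varphi_0|^{-4/5}$ are integrable. The velocity averaged over a region of size $L$ thus has variance $L^{-3/5}$, so $\chi=-3/10$. We have arrived at
\begin{equation}
\boxed{\ z=\frac75\ ,\qquad\zeta=1\ ,\qquad\chi=-\frac3{10}\ }
\end{equation}
Since $\chi<0$, the phase has long-range order. Number fluctuations obey $\langle\delta N^2\rangle\sim\langle N\rangle^\alpha$ with $\alpha=1+z/2=17/10$.

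We can now say precisely what changes with respect to \cite{ABM}. The hyperscaling relation $z=2+2\chi$, assumed there, follows from \eqref{eq:redef} and the irrelevance of the cubic terms. The non-linear coefficients receive only finite corrections, in the spirit of the thermodynamic argument. What fails is the inference $z-1+\chi=0$. Under isotropic rescaling the sound speed grows as $b^{z-1}$, and the loops are controlled by $a^2/\sqrt c$ rather than by $a^2$. The correct condition is
\begin{equation}
z-1+\chi=\tfrac14(z-1)\ .
\end{equation}
Equivalently, the flock is a sum of $L^{1/5}$ nearly independent beams, so that $\chi=\chi_b+1/10$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
 & Refs.~\cite{ABM,CS24} & Vicsek \cite{Mahault} & this work\\
\hline
$\chi$ & $-1/3$ & $-0.31(2)$ & $-3/10$\\
$\zeta$ & $1$ & $0.95(2)$ & $1$\\
$z$ & $4/3$ & $1.33(2)$ & $7/5$\\
$\alpha$ & $5/3$ & $1.67(2)$ & $17/10$\\
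$\nu_\perp$ & $2$ & $\simeq1$ & $6/5$\\
$\nu_\parallel$ & $10/3$ & $\simeq2.4$ & $13/5$
\end{tabular}
\caption{Exponents in $d=2$. The last two rows describe $S_n\sim q_\perp^{\nu_\perp}q_\parallel^{-\nu_\parallel}$ for $q_\perp\ll q_\parallel$. Their entries in the first column follow from inserting \eqref{eq:old} into the Toner-Tu scaling form, Eq.~(6) of \cite{Mahault}.}
\label{tab}
\end{table}

Table \ref{tab} compares these results with published simulations. At small fixed angle to the flocking direction, \eqref{eq:S} gives $S_n\sim q_\perp^{6/5}q_\parallel^{-13/5}$, whereas the standard scaling form requires $S_n\propto q_\perp^2$. A departure of this sign and roughly this size was observed in \cite{Mahault} and left unexplained there. Our $\chi$ also lies within the reported error bar.

The measured $z=1.33(2)$, on the other hand, is closer to $4/3$ than to $7/5$, as is the value $1.30(6)$ of \cite{CS24}. The two damping laws differ only by a factor $(Gk/c^3)^{1/15}$, and corrections to \eqref{eq:gamma} can decay as slowly as $k^{1/40}$. Moreover, the counting that gives $4/3$ applies for as long as the sound peaks are broad, $\gamma\gtrsim ck$. Effective exponents can therefore differ from $7/5$ over many decades. We have not shown that this accounts quantitatively for the data, and the same caution applies to the favourable entries of the table.

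\section{Outlook}
\noindent The long-distance fluctuations of a two-dimensional flock are carried by narrow sound beams. The symmetries of a single beam supply the scaling relations that those of the flock as a whole do not. Under (A1) and (A2) they fix all three exponents, and they relate the anisotropy of the correlations to the coefficients of the ideal-fluid equations. For the fluids of \cite{ABM}, these coefficients follow at weak noise from the pressure and the external potential.

The most direct test is a simulation of \eqref{eq:ZK}. It has no free parameter, is free of the slow corrections due to other beams, and would check (A1) and measure $K$. A second test is the angular law \eqref{eq:gamma} in flocks with sharp sound peaks. On the analytical side, the sign in (A2) remains to be computed for specific models.

We make no claim about $d=3$. Sound propagation restricts the loop integrals there too, so the derivation of $z=(2+d)/3$ needs to be revisited. The additional transverse mode is not confined to beams and requires a separate analysis.

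\appendix

\section{The collinear vertex}\label{app:A}
\noindent Write $\vec r_\varphi=(r_1,r_2)$, so that $r_{1,2}^2=(1\pm\cos\varphi)/2$ and $\sin\varphi=2r_1r_2$. Insert the plane wave $(v,\sqrt{\kappa/n_0}\,\delta n)=\vec r_\varphi\,\psi(\xi)$ into \eqref{eq:TT}, using $\partial_x=(c/m)\cos\varphi\,\partial_\xi$ and $\partial_y=\sin\varphi\,\partial_\xi$. The quadratic terms become $(N_1,N_2)\,\psi\,\partial_\xi\psi$, where
\begin{align}
N_1={}&\frac{n_0}m(g_1+g_2)\,r_1r_2\cos\varphi\nonumber\\
&+\Big(g_{45}r_1^2+\frac{2n_0g_3}\kappa r_2^2\Big)\sin\varphi\ ,\\
N_2={}&2w_1r_1r_2\sin\varphi-\frac2m\big(\kappa w_3r_1^2+n_0w_2r_2^2\big)\cos\varphi\ .
\end{align}
Then $a=r_1N_1+r_2N_2=r_2Q$, with
\begin{align}
Q={}&\frac{\cos\varphi}m\Big[\big(n_0g_1+n_0g_2-2\kappa w_3\big)r_1^2-2n_0w_2r_2^2\Big]\nonumber\\
&+2r_1^2\Big[g_{45}r_1^2+2\Big(w_1+\frac{n_0g_3}\kappa\Big)r_2^2\Big]\ .
\end{align}
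The replacement \eqref{eq:shift} changes $Q$ by
\begin{equation}
n_0r_1^2\cos\varphi\,\big[(g_1-g_2)/m+2\beta\big]=0\ ,
\end{equation}
so $a$ is the same for $v$ and $\tilde v$.

\section{Power counting to all orders}\label{app:B}
\noindent At $\delta=0$ the dimensions are $[k]=1$, $[k_\eta]=5/4$, $[\omega]=3/2$ and $[\psi]=1/2$. The response field has dimension $7/4$, and $a$ is dimensionless. A one-particle irreducible function with $\tilde n\ge1$ response legs and $n$ field legs has dimension
\begin{equation}
\tfrac{15}4-\tfrac74\tilde n-\tfrac12n\ .
\end{equation}
Consider the region in which all loop wavenumbers are of order $p$, much larger than the external wavenumbers $k$. Three factors modify the naive degree of divergence.

First, the loop momenta can be tilted together by an angle $\vartheta$. By \eqref{eq:tilt}, this is equivalent to giving each external leg a transverse wavenumber $-\vartheta k$ and an extra frequency $ck\vartheta^2/2$. The loop responds up to frequencies of order $\gamma_p$, so $\vartheta$ ranges up to $(\gamma_p/ck)^{1/2}$. This exceeds the natural opening angle $(\gamma_p/cp)^{1/2}$ by a factor $(p/k)^{1/2}$. Throughout this range $\vartheta k$ is at most $(k/p)^{1/2}$ times the transverse wavenumbers in the loop. We may therefore expand in the external wave vectors at fixed frequency.

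Secondly, each response leg gives a factor $k/p$, by property (i).

Thirdly, each field leg carries a spatial gradient, by property (ii). A $\xi$ derivative gives $k/p$, and an $\eta$ derivative gives at most $(k/p)^{1/2}$.

The degree of divergence is therefore at most
\begin{equation}
\tfrac{17}4-\tfrac{11}4\tilde n-n\ .
\end{equation}
This equals $-1/2$ for the vertex and $-5/4$ for the noise, and it is smaller for higher functions. The tadpole vanishes by (i). For the self-energy the bound is $1/2$, but the term with a single $\eta$ derivative is odd in $\vartheta$ and cancels. Only a logarithmic divergence remains.

It comes from one $\xi$ derivative or two $\eta$ derivatives on the field leg. Since $c(\vartheta k)^2$ is $2k$ times the extra frequency, both cases have the form
\begin{equation}
k^2\int\dif\vartheta\int_0^\infty\dif t\;H(t)\,e^{ick\vartheta^2t/2}\ ,
\end{equation}
where $H$ is a real retarded kernel. The Gaussian integral over $\vartheta$ gives $(2\pi/c|k|t)^{1/2}e^{i\pi\sgn(k)/4}$. The divergence is thus a real multiple of $(1+i\sgn k)|k|^{3/2}$, and is absorbed in $A$.

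\section{Self-consistent solution at $\delta=1/4$}\label{app:C}
\noindent We show that the equations $\Lambda_k=\Sigma_k$ and $C_k=\Delta_\varphi/\mathrm{Re}\,\Lambda_k$, with $\Sigma_k$ given by \eqref{eq:beamloop}, have an exact solution with $z=7/5$ and positive damping. Take
\begin{equation}
\Lambda_k=B\,e^{i\theta\sgn k}|k|^{7/5}\ ,\qquad B>0\ ,\quad|\theta|\le\pi/4\ .
\end{equation}
The integrand of \eqref{eq:beamloop} is $\mathcal O(|p|^{-9/10})$ as $p\to0$, and likewise as $q\to0$. It is $\mathcal O(|p|^{-11/10})$ as $|p|\to\infty$. The integral therefore converges, uniformly in $\theta$, and scaling $p$ by $k$ gives
\begin{equation}
\Sigma_k=\frac{G}{\sqrt c}\,\frac{I(\theta)}{B^{3/2}\cos\theta}\;k^{7/5}\qquad(k>0)\ ,
\end{equation}
with $I$ continuous. It suffices to solve $\arg I(\theta)=\theta$, since the modulus then fixes $B>0$.

The factor $qC_p+pC_q$ is positive. This is clear for $p,q>0$. For $p>0>q$ it follows from $p>|q|$ and $C_q>C_p$, and the remaining case is symmetric. The phase of the integrand is therefore
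\begin{equation}
-\frac\pi4-\frac\theta2\quad(pq>0)\ ,\qquad \frac\pi4-\frac{\theta'}2\quad(pq<0)\ ,
\end{equation}
where $\theta'=\arg(\Lambda_p+\Lambda_q)$ lies between $0$ and $\theta$. All these phases lie in $[-3\pi/8,3\pi/8]$. Hence $I\ne0$, and $\arg I$ is continuous.

At $\theta=\pi/4$ every phase is below $\pi/4$, so $\arg I<\theta$. At $\theta=-\pi/4$ every phase is at least $-\pi/8$, so $\arg I>\theta$. The intermediate value theorem gives a solution with $|\theta|<\pi/4$, and thus with $\mathrm{Re}\,\Lambda_k>0$.

\end{document}
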